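\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Alb{\mathop{\rm Alb}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\Nm{\mathop{\rm Nm}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\tilde{\widetilde}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\title{Varieties with $q(X)=\dim(X)$ and small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a variety of general type and maximal Albanese dimension, of dimension $n\ge3$ and volume less than $4\,n!$, has $q=n$ and $\chi(\omega)=1$. We determine the primitive ones for $n\ge4$. We prove that a primitive variety with these invariants and a twisted $1$-form has volume at least $(n+1)!$, and describe the case of equality. In dimension two, we construct a two-dimensional connected component of the moduli space of surfaces with $p_g=q=2$ and $K^2=8$ whose members are not covered by the bidisk.
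\end{abstract}

\maketitle

Irregular varieties with small invariants can often be described explicitly in terms of their Albanese morphism. Kawamata's characterization of abelian varieties is the model for such statements. When $q(X)=\dim(X)$, it was followed by classifications for small plurigenera, due to Chen, Hacon and Pardini for $P_3(X)\le4$ and to Jiang for $P_2(X)=2$ (see \cite{J1}).

For a variety $X$ of general type and dimension $n$, the natural measure of size is the {\em volume} $\vol(X)=\lim n!\,P_m(X)/m^n$. If $X$ has maximal Albanese dimension, Barja and Zhang proved that $\vol(X)\ge2\,n!\,\chi(\omega_X)$ (\cite{B}, \cite{Z}). Jiang showed that $\vol(X)\ge2\,n!$ even when $\chi(\omega_X)=0$, with equality only for double covers of principally polarized abelian varieties (\cite{J2}).

For surfaces, the next values lead to the classification of minimal surfaces with $p_g=q=2$. The cases $K^2=5$ and $K^2=6$ were treated by Du, Jiang and Zhang (\cite{DJZ}). According to the list in \cite{AC}, the known surfaces with $K^2=8$ are quotients of products of curves, apart from two rigid surfaces of Albanese degree $2$ found by Polizzi, Rito and Roulleau (\cite{PRR}).

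This article concerns the same range of volumes in every dimension. We call $X$ {\em primitive} if the loci $V_i(\omega_X)$ are finite for all $i>0$. This holds when $X$ has maximal Albanese dimension and $\Alb(X)$ is simple. Our first result combines Theorem \ref{small} and Corollary \ref{gap}.

\medskip\noindent{\bf Theorem A. }{\em Let $X$ be a smooth projective variety of general type and maximal Albanese dimension, of dimension $n\ge3$, with $\vol(X)<4\,n!$. Then $q(X)=n$ and $\chi(\omega_X)=1$. If moreover $X$ is primitive and $n\ge4$, then either $\vol(X)=2\,n!$, or $n=4$, $\vol(X)=84$, and the Albanese morphism has degree $3$.}
\medskip

The constant $4\,n!$ is optimal, and the second assertion fails without primitivity (Examples \ref{sharp} and \ref{nonprim}). We do not classify the non-primitive varieties in this range. Under the presence of a twisted $1$-form, the bound improves by a factor that grows with $n$ (Theorem \ref{bdf}).

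\medskip\noindent{\bf Theorem B. }{\em Let $X$ be a primitive variety of maximal Albanese dimension with $q(X)=\dim(X)=n\ge2$ and $\chi(\omega_X)=1$. Assume that $H^1(X,\alpha)\ne0$ for some non-trivial $\alpha\in\Pic^0(X)$. Then $\vol(X)\ge(n+1)!$, with equality if and only if the canonical model of $X$ is an ample divisor in a Bagnera--de Franchis variety of irregularity $n$.}
\medskip

For surfaces, the critical value $4\,n!$ is $K^2=8$. There we find a family that does not appear in the list above (Theorem \ref{new}).

\medskip\noindent{\bf Theorem C. }{\em The moduli space of surfaces of general type with $p_g=q=2$ and $K^2=8$ has an irreducible connected component of dimension $2$ with the following properties. For each of its members, the Albanese morphism is finite of degree $4$, the Albanese variety has real multiplication by $\ZZ[\frac{1+\sqrt5}2]$, and the universal cover is not the bidisk. A very general member has no irrational pencil.}
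\medskip

All varieties are defined over $\CC$.

\section{Preliminaries}

In this section, $X$ is a smooth projective variety of dimension $n$ and maximal Albanese dimension, with Albanese morphism $a\colon X\to A$.

\subsection{Cohomological loci}
For a coherent sheaf $\cG$, set
$$V_i(\cG)=\{\alpha\in\Pic^0\mid H^i(\cG\otimes\alpha)\ne0\}.$$
By \cite{GL} and \cite{Si}, every component of $V_i(\omega_X)$ has the form $\alpha+\Pic^0(B)$, where $\alpha$ is torsion and $A\to B$ is a quotient with connected fibers. Moreover, if $k$ is the dimension of a general fiber of $X\to B$ over its image, then
\begin{equation}\label{gl}
i\le k\le\dim(A)-\dim(B).
\end{equation}

\begin{defi}\upshape
Such a component is {\em extremal} if $\dim(B)>0$ and $k=i>0$.
\end{defi}

By (\ref{gl}), a positive-dimensional component of $V_i(\omega_X)$ of codimension $i>0$ is extremal. If $X$ is of general type and $\chi(\omega_X)=0$, an extremal component exists. Indeed, $V_0(\omega_X)$ is then a proper subset of $\Pic^0(X)$ with a component of positive dimension (\cite{CH1}). If its codimension is $i$, it is also a component of $V_i(\omega_X)$ (\cite{EL}, proof of Theorem 3).

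\subsection{Volumes}
We use three known inequalities.
\begin{itemize}
\item[(V1)] $\vol(X)\ge2\,n!\,\chi(\omega_X)$ (\cite{B}, \cite{Z}).
\item[(V2)] Let $Y$ be a smooth projective variety of dimension $m$, with a morphism to an abelian variety $B$ that is generically finite onto its image. If a line bundle $N$ satisfies $H^0(Y,N\otimes\beta)\ne0$ for all $\beta\in\Pic^0(B)$, then $\vol(N)\ge m!$ (\cite{B}, \cite{BPS}).
\item[(V3)] If $X\to Y$ is an algebraic fiber space whose base and general fiber $F$ are of general type, then $\vol(X)\ge\binom{n}{\dim F}\vol(Y)\vol(F)$ (\cite{Ka}).
\end{itemize}

\subsection{Fourier--Mukai transform}\label{fm}
Let $\Psi$ be the Fourier--Mukai transform composed with Grothendieck duality. It is a contravariant equivalence between the derived categories of $A$ and $\widehat A$, and $\Psi\circ\Psi\simeq{\rm id}$. The following facts are in \cite{M}, \cite{PP} and \cite{Sc}.

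A sheaf $\cG$ is {\em GV} if $V_i(\cG)$ has codimension $\ge i$ for all $i$. It is {\em M-regular} if the codimension is $>i$ for all $i>0$. The first condition holds exactly when $\Psi(\cG)$ is a sheaf, which then has rank $\chi(\cG)$. The second holds exactly when this sheaf is torsion-free. Up to the sign involution of $\widehat A$, the support of ${\mathcal E}xt^i(\Psi(\cG),\cO)$ lies in $V_i(\cG)$, and $\bigcup_{i>0}V_i(\cG)$ is the locus where $\Psi(\cG)$ is not locally free.

The transform of a sheaf of length $z$ is an iterated extension of $z$ elements of $\Pic^0$. The transform of an ample line bundle with $\delta$ sections pulls back, under an isogeny $T\to A$ of degree $\delta^2$, to $L^{\oplus\delta}$. Here $L$ is ample on $T$, $h^0(L)=\delta$, and the kernel of the isogeny is the group $K(L)$ of translations preserving $L$.

\subsection{Polarizations of degree two}

\begin{lemm}\label{two}
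Let $L$ be an ample line bundle on an abelian variety $T$ of dimension $n\ge2$. Assume that $|L|$ is a pencil without fixed component, with basis $\theta_1,\theta_2$, and set
$$Y_0=\{\theta_1x_1+\theta_2x_2=0\}\subset T\times\PP^1.$$
Let $E$ be an elliptic curve. Identify $E/\pm1$ with $\PP^1$ so that $E[2]$ and $K(L)\simeq(\ZZ/2)^2$ have the same image in ${\rm PGL}_2$. Then $Y_0\times_{\PP^1}E$ and $Y_0$ are normal, with canonical singularities.
\end{lemm}

\begin{proof}
The identification exists because all Klein subgroups of ${\rm PGL}_2$ are conjugate. The divisor $Y_0\times_{\PP^1}E\subset T\times E$ is integral: the pencil has no fixed component, and it does not factor through $E$ because $L$ is ample. This divisor has self-intersection $4(n+1)!$ and is invariant under the graph of $K(L)\simeq E[2]$. It is therefore the pullback of an irreducible theta divisor by an isogeny, so it is normal with rational singularities (\cite{EL}, Theorem 1). The same holds for its quotient $Y_0$. Both are Gorenstein, hence canonical.
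\end{proof}

\section{Varieties with $\vol(X)<4\,n!$}

We first show that an extremal component forces the volume to be large. It gives a fibration, and either the base or the fiber contributes an extra factor $2$.

\begin{prop}\label{extremal}
Let $X$ be of general type and maximal Albanese dimension, of dimension $n$. If some $V_k(\omega_X)$ has an extremal component, then $\vol(X)\ge4\,n!$. In particular, this holds if $\chi(\omega_X)=0$.
\end{prop}

\begin{proof}
We use induction on $n$; there is nothing to prove for curves. Let $\alpha+\Pic^0(B)$ be the component, and let $g\colon X\to B$ be the induced morphism. Its image has dimension $m=n-k>0$. By the Leray spectral sequence and generic vanishing for higher direct images (\cite{H}),
\begin{equation}\label{sections}
H^0(B,R^kg_*(\omega_X\otimes\alpha)\otimes\beta)\ne0\quad\text{for all }\beta\in\Pic^0(B).
\end{equation}

Let $\tilde X\to X$ be the cyclic \'etale cover defined by $\alpha$, with group $G$ of order $\ell$. Take $G$-equivariant smooth models of the Stein factorization
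$$\tilde X\xrightarrow{f}\tilde Y\xrightarrow{h}B.$$
The action on $\tilde X$ remains free. By \cite{Ko}, $R^k(hf)_*\omega_{\tilde X}\simeq h_*\omega_{\tilde Y}$. Thus the sheaf in (\ref{sections}) is an eigensheaf of $h_*\omega_{\tilde Y}$ for a faithful character. It follows that $G$ acts faithfully on $\tilde Y$ and that $\chi(\omega_{\tilde Y})>0$. In particular, $\tilde Y$ is of general type.

A general fiber $F$ of $f$ is of general type and of maximal Albanese dimension, and (V3) gives
\begin{equation}\label{product}
\frac{\vol(X)}{n!}\ge\frac{\vol(\tilde Y)}{\ell\,m!}\cdot\frac{\vol(F)}{k!}.
\end{equation}
By (V1) and induction, the last factor is at least $2$, and it is at least $4$ if $\chi(\omega_F)\ne1$.

If $G$ acts freely on $\tilde Y$, then $\chi(\omega_{\tilde Y})$ is a positive multiple of $\ell$. By (V1), the first factor on the right of (\ref{product}) is at least $2$, and we are done. Otherwise, the following two claims finish the proof.

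\medskip\noindent{\bf Claim 1:} $\vol(\tilde Y)\ge\ell\,m!$.

The eigensheaf above comes from a rank-one summand of the direct image of $\omega_{\tilde Y}$ on $\tilde Y/G$. On a suitable resolution of $\tilde Y/G$, the pullback of this summand modulo torsion is a line bundle $N$. By (\ref{sections}) and (V2), $\vol(N)\ge m!$. On a smooth model of $\tilde Y$, the pullback of $N$ injects into the canonical bundle. Hence $\vol(\tilde Y)\ge\ell\vol(N)$.

\medskip\noindent{\bf Claim 2:} $\chi(\omega_F)\ne1$.

Some subgroup $G_0\subset G$ of prime order $p$ fixes a point $y\in\tilde Y$. The complex ${\bf L}f^*\cO_y$ is bounded. Its Euler characteristic is the rank of ${\bf R}f_*\cO_{\tilde X}$, namely $\chi(\cO_F)$. Its cohomology sheaves are $G_0$-equivariant, so they descend along the \'etale cover $\tilde X\to\tilde X/G_0$. Their Euler characteristics are therefore divisible by $p$, and so is $\chi(\omega_F)=\pm\chi(\cO_F)$.
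\end{proof}

\begin{theo}\label{small}
Let $X$ be of general type and maximal Albanese dimension, of dimension $n\ge3$. If $\vol(X)<4\,n!$, then $\chi(\omega_X)=1$ and $q(X)=n$.
\end{theo}

\begin{proof}
By Proposition \ref{extremal} and (V1), there is no extremal component and $\chi(\omega_X)=1$.

Assume $q(X)>n$. A component of $V_i(\omega_X)$ of codimension $i>0$ would have positive dimension, so it would be extremal. Hence $a_*\omega_X$ is M-regular. Its transform is then the product of a line bundle and an ideal sheaf $\cI_Z$, where $Z$ has codimension at least $2$.

The image $a(X)$ is not invariant under any non-zero abelian subvariety. Otherwise, the direct image of the canonical sheaf of a resolution of $a(X)$ would be a direct summand of $a_*\omega_X$ with Euler characteristic $0$. This is impossible for a non-zero M-regular sheaf.

Let $W$ be a component of $Z$, of codimension $c$. It lies in the support of ${\mathcal E}xt^{c-1}(\cI_Z,\cO)$. By \S\ref{fm} and M-regularity, it is a component of $V_{c-1}(\omega_X)$, up to sign. In (\ref{gl}) we then have $k=c-1$ or $k=c$, and the previous paragraph excludes $k=c$. Since $W$ is not extremal, it is a point.

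Thus $X$ is primitive. A primitive variety with $\chi(\omega_X)=1$ and $q(X)>n$ is birational to a theta divisor (\cite{BLNP}, Proposition 3.1). That divisor has canonical singularities by \cite{EL}, so $\vol(X)=(n+1)!\ge4\,n!$, a contradiction.
\end{proof}

\begin{exam}\label{sharp}\upshape
Let $X_i$ be double covers of principally polarized abelian varieties, branched along smooth members of $|2\Theta_i|$. The Ein--Lazarsfeld quotient of $X_1\times X_2\times X_3$ by the diagonal involution has $\chi(\omega)=0$. The product of $X_1$ with a curve of genus $2$ has $q>n$. Both have volume $4\,n!$.
\end{exam}

\section{Primitive varieties with $q(X)=\dim(X)$ and $\chi(\omega_X)=1$}

In this section, $X$ is primitive of maximal Albanese dimension, with $q(X)=\dim(X)=n\ge2$ and $\chi(\omega_X)=1$. Let $d\ge2$ be the degree of $a$, and write $a_*\omega_X=\cO_A\oplus\cF$, where $\cF$ is the sheaf of forms of trace zero. We use a resolution of $\cF$ that Chen and Hacon introduced for surfaces (\cite{CH2}; see also \cite{AC}). For $n=2$, the results below should be compared with \cite{DJZ}.

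The loci $V_i(\cF)$ are finite for $i>0$, and $V_n(\cF)$ is empty. So $\cF$ is M-regular, and $\Psi(\cF)=L_0\otimes\cI_Z$, where $Z$ is finite, of length $z\ge0$. Since $\cF$ has rank $d-1>0$, all twists of $L_0$ by $\Pic^0$ have sections, so $L_0$ is ample. Set
$$\delta=h^0(L_0)=d-1+z.$$

Apply $\Psi$ to $0\to L_0\otimes\cI_Z\to L_0\to L_0|_Z\to0$, and pull back by the isogeny $T\to A$ of \S\ref{fm}. We get
\begin{equation}\label{resolution}
0\to\cK\to V\otimes L\to\cF'\to0,
\end{equation}
where $\dim(V)=\delta$ and $\cK$ is an iterated extension of $z$ elements of $\Pic^0(T)$.

Let $a'\colon X'=X\times_AT\to T$. We omit pullback symbols for divisor classes. By (\ref{resolution}), $V=H^0(X',K_{X'}-L)$. After blowing up $X'$, we may assume that the moving part $|H|$ of this system is free. It defines a morphism $\psi\colon X'\to\PP^{\delta-1}$.

\begin{prop}\label{bound}
We have $a'_*H\equiv(2\delta-d)L$, and
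$$\frac{\vol(X)}{n!}\ge n+1+\frac{(n-1)(z-1)}{\delta}.$$
If $d\ge3$, the morphism $(a',\psi)$ is birational onto its image.
\end{prop}

\begin{proof}
Outside a subset of codimension $2$ in $T$, the morphism $a'$ is finite. Over this open set, $\omega_{X'}$ is generated by $\cF'$ and by the pullback $\rho$ of a volume form of $T$. In fact $\cF'$ suffices. At a ramification point, $\rho$ vanishes. Near an unramified point, the form equal to $(d-1)\rho$ on its sheet and to $-\rho$ on the others has trace zero.

Therefore $a'_*H\equiv a'_*K_{X'}-dL$. By Grothendieck--Riemann--Roch, $a'_*K_{X'}\equiv2c_1(\cF')\equiv2\delta L$. This proves the first assertion.

Since $L$ and $H$ are nef,
\begin{equation}\label{chain}
\begin{split}
\delta^2\vol(X)=\vol(X')\ge(L+H)^n&\ge L^n+nL^{n-1}H\\
&=\big(d+n(2\delta-d)\big)\,\delta\,n!.
\end{split}
\end{equation}
Substituting $d=\delta+1-z$ gives the inequality.

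Finally, evaluation on a general fiber of $a'$ maps $V$ onto the hyperplane $\sum c_i=0$ in $\CC^d$. For $d\ge3$, no two coordinates are proportional on this hyperplane. So $\psi$ separates the points of the fiber.
\end{proof}

\begin{coro}\label{gap}
Assume that $n\ge4$ and $\vol(X)<4\,n!$. Then one of the following holds.
\begin{itemize}
\item[\rm(1)] $X$ is birational to a double cover of a principally polarized abelian variety branched along a member of $|2\Theta|$, and $\vol(X)=2\,n!$.
\item[\rm(2)] $n=4$, $d=3$, $\delta=2$ and $\vol(X)=84$. The variety $X'$ is birational to a divisor in $T\times\PP^1$ of numerical class $L\boxtimes\cO(3)$.
\end{itemize}
\end{coro}

\begin{proof}
By Proposition \ref{bound}, $z=0$, and either $\delta=1$, or $\delta=2$ and $n=4$.

If $\delta=1$, then $d=2$ and $\cF$ is a principal polarization $\Theta$. The Stein factorization of $a$ is a flat double cover with dualizing sheaf the pullback of $\Theta$. So $\vol(X)\le2\,n!$, and equality holds by (V1).

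If $\delta=2$, then $d=3$, and $(a',\psi)$ is birational onto a divisor $Y\subset T\times\PP^1$. Since $a'_*H\equiv L$, the class of $Y$ is as stated, and $K_Y\equiv L+H$. Hence $\vol(X')\le K_Y^n=(L+H)^n$. As $H^2=0$, equality holds throughout (\ref{chain}), and $\vol(X)=(n+3)\,n!/2=84$.
\end{proof}

By a {\em Bagnera--de Franchis variety of irregularity $n$}, we mean here a quotient $(T\times E)/G$, where $T$ is an abelian variety of dimension $n$ and $E$ is an elliptic curve. The finite group $G$ acts faithfully by translations on $T$, and it does not act only by translations on $E$.

\begin{theo}\label{bdf}
Assume that $H^1(X,\alpha)\ne0$ for some non-trivial $\alpha\in\Pic^0(X)$. Then $\vol(X)\ge(n+1)!$. Equality holds if and only if the canonical model of $X$ is an ample divisor in a Bagnera--de Franchis variety of irregularity $n$.
\end{theo}

\begin{proof}
By Serre duality, $V_{n-1}(\cF)$ is not empty. So $z\ge1$, and Proposition \ref{bound} gives the inequality. If the canonical model is a divisor $D$ as in the statement, Riemann--Roch gives $\chi(\omega_X)=D^{n+1}/(n+1)!$. Since $\vol(X)=D^{n+1}$, equality holds.

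Conversely, assume $\vol(X)=(n+1)!$. Then $z=1$, $\delta=d$, and equality holds throughout (\ref{chain}). If subtracting an effective divisor from a big divisor leaves the volume unchanged, it leaves the section ring unchanged (\cite{FKL}, Theorem A). So the canonical model $X'_c$ is finite over $T\times\PP^{\delta-1}$, and $K_{X'_c}=L+H$.

Since $L^{n-2}H^2=0$, the image of $\psi$ is a curve. Let $X'_c\to C$ be the Stein factorization of $\psi$, and let $g\colon X'_c\to T\times C$ be the induced finite morphism. The line bundle $\cK$ in (\ref{resolution}) gives a non-zero section
$$\phi\in H^0(T,L\otimes\cK^{-1})\otimes V$$
that vanishes on $X'_c$.

\medskip\noindent{\bf Claim 1:} after replacing $T$ with an \'etale cover of degree at most $2$, the morphism $g$ is birational onto its image.

For $d\ge3$, this follows from Proposition \ref{bound}. Let $d=2$, and write $\phi=\theta_1x_1+\theta_2x_2$. Since $\cF'$ is torsion-free, $\theta_1$ and $\theta_2$ have no common divisorial zero. By Lemma \ref{two}, $Y_0=\{\phi=0\}\subset T\times\PP^1$ is normal. It is birational to $T$, and $K_{Y_0}\equiv L-H$.

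The ramification divisor of the double cover $X'_c\to Y_0$ is thus numerically $2H$. By Zariski's lemma, the branch divisor is a rational combination of fibers of $Y_0\to\PP^1$, with coefficients adding up to $4$. It is reduced, and the class of $L$ is indivisible because $h^0(L)=2$. So it is a sum of four distinct fibers.

Let $f\in\CC(\PP^1)$ have odd order exactly at the four corresponding points. Then $\CC(X')=\CC(T)(\sqrt{fu})$, where the divisor of $u$ on $T$ is divisible by $2$. Adjoining $\sqrt u$ gives an \'etale cover of $T$. Over this cover, the function $\sqrt f$ belongs to $\CC(C)$ and separates the two sheets. This proves the claim.

\medskip\noindent{\bf Claim 2:} the genus of $C$ is at most $1$.

By (\ref{resolution}), $H^{n-1}(\cF'\otimes\beta)\simeq H^n(\cK\otimes\beta)$ for $\beta\in\Pic^0(T)$. Hence $q(X')\le n+1$, and $H^1(X',\beta)\ne0$ for only finitely many $\beta\in\Pic^0(T)$. If $C$ had genus at least $2$, the subgroups $\Pic^0(C)$ and $\Pic^0(T)$ of $\Pic^0(X')$ would have infinite intersection. Every $\beta$ in this intersection satisfies $H^1(X',\beta)\supset H^1(C,\beta)\ne0$, a contradiction.
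\medskip

Write the ample divisor $Y=\{\phi=0\}\subset T\times C$ as $Y_1+Y_2$, where $Y_1=g(X'_c)$. Effective divisors on $T\times C$ are nef, since a prime divisor is either a fiber over $C$ or has translates under $T$ without common point. Let $\Gamma$ be the conductor of the normalization $X'_c\to Y_1$. Adjunction and the relation $K_{X'_c}\equiv g^*Y$ give
$$g^*K_C\equiv g^*Y_2+\Gamma.$$
By Claim 2, $C$ is elliptic, $\Gamma=0$ and $g^*Y_2\equiv0$. If $Y_2$ were non-zero, the Hodge index theorem would give $Y_1Y_2Y^{n-1}>0$. So $Y_2=0$ and $X'_c\simeq Y$.

The Galois group $G$ of $T\to A$ preserves the system $|K_{X'}-L|$, so it acts on $C$. The canonical model of $X$ is $Y/G\subset(T\times C)/G$. Since $q(X)=n$, the group $G$ does not act on $C$ only by translations.
\end{proof}

\begin{exam}\upshape
Equality occurs in every dimension. In Lemma \ref{two}, let $G=K(L)\simeq E[2]$, and choose a non-trivial character $s\colon G\to\{\pm1\}$. Let $G$ act on $T\times E$ by
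$$g(t,e)=(t+g,\,s(g)e+g).$$
This action preserves $Y_0\times_{\PP^1}E$, and the quotient has canonical singularities and $\chi(\omega)=1$. By Kodaira vanishing, a resolution $X$ has the same groups $H^i(\beta)$ as $(T\times E)/G$ for $i<n$ and $\beta\in\Pic^0$. So $X$ satisfies the hypotheses of Theorem \ref{bdf}, with $\alpha$ defined by $s$.
\end{exam}

\begin{exam}\label{nonprim}\upshape
Let $S$ be a general surface with $p_g=q=2$, $K^2=6$ and Albanese degree $2$ (\cite{PeP}). Let $X_1$ be as in Example \ref{sharp}, of dimension $n-2$. The quotient of $S\times X_1$ by the diagonal involution has canonical singularities and volume $3\,n!$. So primitivity is needed in the second part of Theorem A.
\end{exam}

\section{Surfaces with $p_g=q=2$ and $K^2=8$}

We now prove Theorem C. The surfaces come from Recillas' trigonal construction (\cite{R}), applied to a product of two curves viewed as a triple cover of an abelian surface.

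\subsection{A triple cover}
Let $\eps=\frac{1+\sqrt5}2$. Consider principally polarized abelian surfaces $(A,\Theta)$ on which $\ZZ[\eps]$ acts by endomorphisms fixed by the Rosati involution. They are parametrized by an irreducible Hilbert modular surface, and a very general one is simple (\cite{vdG}). We restrict to the dense open set where $\Theta$ is a smooth curve $C$ of genus $2$.

Since $\eps$ is a unit, $\eps C$ is another principal polarization, and
$$C\cdot\eps C=\Tr_{{\mathbb Q}(\sqrt5)/{\mathbb Q}}(\eps^{-2})=3.$$
As $C^2=2$, no translate of $-\eps C$ equals $C$. So the morphism
$$b\colon Y=C\times C\to A,\qquad(x,y)\mapsto x+\eps y,$$
is finite of degree $3$.

The morphism $b$ sends $\{x\}\times C$ to $x+\eps C$, and $C\times\{y\}$ to $C+\eps y$. Hence the norm
$$\Nm\colon\Pic^0(C)\times\Pic^0(C)\to\Pic^0(A)$$
is an isomorphism on each factor, and its kernel is the graph of an isomorphism. Choose a point $\eta=\eta_1\boxtimes\eta_2$ of order $2$ in this kernel. Both $\eta_1$ and $\eta_2$ are non-trivial. Let $\tilde Y\to Y$ be the corresponding \'etale double cover.

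\subsection{The quadruple cover}
An unramified fiber of $b$ has eight liftings to $\tilde Y$. Call two liftings equivalent if they differ at an even number of points. There are two classes, and they form the double cover associated with $\Nm(\eta)$, which is trivial. The liftings in one class therefore form a cover of degree $4$ of the complement of the branch curve. Let $a\colon S\to A$ be the normalization of $A$ in this cover.

\begin{prop}\label{invariants}
The surface $S$ is smooth and connected, $K_S$ is ample, $p_g(S)=q(S)=2$, and $K_S^2=8$. Its Albanese morphism is $a$.
\end{prop}

\begin{proof}
Let $U\subset A$ be a small ball around any point. Since $b$ is finite, $\tilde Y\to Y$ has a section $\sigma$ over $b^{-1}(U)$. The degree of $b$ is odd, so after replacing $\sigma$ with the opposite section if necessary, we may assume that it lies in the chosen class. Each of the three other liftings in this class agrees with $\sigma$ at exactly one point of the fiber. By uniqueness of normalization,
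\begin{equation}\label{local}
a^{-1}(U)\simeq U\sqcup b^{-1}(U).
\end{equation}
In particular, $S$ is smooth.

To a function $h$ on $S$, associate its trace $\tau$ and an anti-invariant function $g$ on $\tilde Y$. The value of $g$ at $\tilde y$ is the sum of $h$ over the two liftings through $\tilde y$, minus its sum over the other two. If $h=(h_0,h_1)$ in the decomposition (\ref{local}), then
$$\tau=h_0+\Tr(h_1),\qquad g\circ\sigma=h_0+2h_1-\Tr(h_1).$$
These formulas can be inverted, since $4h_0=\tau+\Tr(g\circ\sigma)$. They apply to holomorphic functions and to locally constant functions. Writing $\CC_\eta$ for the local system of order $2$ defined by $\eta$, we obtain
\begin{equation}\label{split}
a_*\cO_S\simeq\cO_A\oplus b_*\eta,\qquad a_*\CC_S\simeq\CC_A\oplus b_*\CC_\eta.
\end{equation}

By the K\"unneth formula, $h^0(\eta)=h^1(\eta)=0$ and $h^2(\eta)=1$. So $S$ is connected and $p_g(S)=q(S)=2$. By (\ref{split}), its topological Euler characteristic is that of $Y$, namely $4$. Noether's formula gives $K_S^2=8$. Being finite over $A$, the surface $S$ contains no rational curve, so $K_S$ is ample.

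It remains to show that $a^*$ is injective on $\Pic^0(A)$. If $a^*\alpha$ is trivial with $\alpha$ non-trivial, (\ref{split}) gives $\eta\simeq b^*\alpha^{-1}$. Since $b^*$ is injective, $\alpha$ has order $2$. Taking norms shows that $\alpha^3$ is trivial, a contradiction.
\end{proof}

\begin{theo}\label{new}
The surfaces $S$ form an irreducible connected component $\cM$, of dimension $2$, of the moduli space of surfaces of general type. None of them has the bidisk as universal cover. A very general one has simple Albanese variety, hence no irrational pencil.
\end{theo}

\begin{proof}
The choice of $\eta$ amounts to that of a non-zero point $\eta_1$ of $A[2]\simeq{\mathbb F}_4^2$. The Hilbert modular group maps onto ${\rm SL}_2({\mathbb F}_4)$, which is transitive on these $15$ points. The construction works in families, so $\cM$ is irreducible. Since $A=\Alb(S)$, its dimension is $2$, and the last assertion holds.

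\medskip\noindent{\bf Claim 1:} $\cM$ is open.

Let $S_t$ be a small deformation of $S$. The Albanese morphisms $S_t\to A_t$ are finite of degree $4$. By (\ref{local}), locally over the total space of the $A_t$, the total space of the $S_t$ is the disjoint union of one sheet and a cover of degree $3$.

Form the normalized cover whose general fiber is the set of three partitions of the four sheets into pairs. Locally, it is the above cover of degree $3$. So it is a smooth deformation $b_t\colon Y_t\to A_t$ of $b$. Likewise, the six pairs of sheets give an \'etale double cover $\tilde Y_t\to Y_t$. Each sheet lies in three pairs, which form a lifting of the fiber of $b_t$. Thus $S_t$ is recovered from $\tilde Y_t$ by our construction.

A small deformation of $C\times C$ is a product $C_1\times C_2$ of curves of genus $2$. We can write $b_t(x,y)=f_1(x)+f_2(y)$. The induced maps $J(C_i)\to A_t$ are isomorphisms, since they are for $t=0$. So $A_t$ has two principal polarizations $\lambda_1,\lambda_2$. The endomorphism $\lambda_1^{-1}\lambda_2$ is symmetric for $\lambda_1$, and it deforms $\eps^{-2}=2-\eps$. Hence the action of $\ZZ[\eps]$ deforms to $A_t$, and $f_2(C_2)$ is a translate of $\eps f_1(C_1)$. So $S_t$ belongs to $\cM$.

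\medskip\noindent{\bf Claim 2:} $\cM$ is closed.

After a finite base change and simultaneous resolution, a point of the closure is the central fiber of a smooth family $S_t$ over a disk, given by our construction over the punctured disk. The polarization and the action of $\ZZ[\eps]$ extend to $A_0=\Alb(S_0)$. If the theta divisor of $A_0$ is smooth, the construction extends over $0$. Then $S_0\in\cM$, because the moduli space is separated.

Otherwise, $C_t$ degenerates to a union of two elliptic curves. The monodromy is then a non-zero power of the Dehn twist along a separating loop $\gamma$. Choose a rank-one local system $\alpha$ of finite order on the family $A_t$, and write $b^*\alpha=\alpha_1\boxtimes\alpha_2$. We can arrange that each $\xi_i=\CC_{\eta_i}\otimes\alpha_i$ is non-trivial on both halves of $C_t$. By (\ref{split}),
$$H^2(S_t,a^*\alpha)\simeq H^1(C_t,\xi_1)\otimes H^1(C_t,\xi_2).$$
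Each half of $C_t$ is a punctured torus, whose first homology with coefficients in $\xi_i$ is one-dimensional and generated by $\gamma$. By Mayer--Vietoris, $\gamma$ is non-zero in $H_1(C_t,\xi_i)$, and likewise for $\xi_i^{-1}$. The Picard--Lefschetz formula shows that the twist acts on each factor by a non-trivial unipotent transformation. So the monodromy on $H^2(S_t,a^*\alpha)$ has infinite order. This is impossible for a family that is smooth over the whole disk.

\medskip\noindent{\bf Claim 3:} no member of $\cM$ is covered by the bidisk.

A compact quotient of the bidisk by an irreducible lattice has $q=0$ (\cite{MS}). So a member covered by the bidisk would be a free quotient of a product of curves. This property is constant on connected components of the moduli space (\cite{C}). We may therefore assume that $A$ is simple.

By \cite{C}, either $S$ or an \'etale double cover of $S$ is a surface $S'=(D_1\times D_2)/G$, where $G$ acts diagonally, and faithfully on each factor. The surjection $S'\to A$ factors through $D_1/G\times D_2/G$. Since $A$ is simple, both curves $D_i/G$ have genus at least $2$. Hence $q(S')\ge4$ and $S'\ne S$. By the Hurwitz formula,
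$$2=\chi(\cO_{S'})=\frac{(g(D_1)-1)(g(D_2)-1)}{|G|}\ge|G|.$$
The involution of $S'$ exchanges the two factors. So $S$ maps with degree $|G|\le2$ onto the symmetric square of $D_1/G$. This curve has genus $2$ because $q(S)=2$, so its symmetric square is birational to an abelian surface. This contradicts the fact that the Albanese morphism of $S$ has degree $4$.
\end{proof}

\end{document}
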